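\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\title[$3$-manifolds in $5$-manifolds up to regular homotopy]
{Immersions and embeddings of $3$-manifolds\\
in $5$-manifolds up to regular homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\imm}{\looparrowright}
\newcommand{\cusp}{\#\Sigma^{1,1}}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
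\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\id}{id}

\begin{document}
\begin{abstract}
Saeki, Sz\H{u}cs and Takase, and then Juh\'asz, classified immersions
of oriented $3$-manifolds into $\R^5$ by counting cusps of singular
Seifert surfaces. We extend the geometric classification to every
closed connected $3$-manifold and every target $5$-manifold. In the
same generality we give a necessary and sufficient homotopy theoretic
condition for a regular homotopy class to contain an embedding, and we
make it explicit for simply connected targets. For instance, a map into
such a target is homotopic to an embedding exactly when one mod $2$
homology class, carried by its double curve, vanishes. A generic
immersion of a connected nonorientable $3$-manifold into $\R^5$ is
regularly homotopic to an embedding exactly when its double point set
has an even number of components. The modulus $24$ of Hughes and Melvin
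becomes $24$, $12$ or $6$ in a closed simply connected $5$-manifold.
\end{abstract}
\maketitle

\section{Introduction}\label{sect:intro}

There are two basic questions about immersions of a closed $3$-manifold
$M$ into a $5$-manifold $N$. {\it How can one tell from the geometry of
two immersions whether they are regularly homotopic? When can the
double points of an immersion be removed by a regular homotopy?}
Both have been answered for oriented $M$ and $N=\R^5$. The answers rest
on Seifert surfaces, which need not exist if $M$ is nonorientable or if
$N$ has homology. Moreover the pair of dimensions $(3,5)$ lies outside
the metastable range, so the general embedding theorems do not apply.
In this paper we treat both questions with no assumption on
orientability, on the normal bundle or on the target.

\smallskip
\noindent{\it History.}\ \par
Smale \cite{smale} classified immersions $h:S^3\imm\R^5$ by an integer
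$\Omega(h)$. Hughes and Melvin \cite{h-m} proved that the values taken
by embeddings are the multiples of $24$, and Ekholm and Sz\H{u}cs
\cite{e-s} computed $\Omega(h)$ from the singularities of any generic
map bounded by $h$.

For oriented $M$, the regular homotopy classes in $\R^5$ were
enumerated by Wu \cite{wu}; see Li \cite{li} for the homotopy theory of
immersions of $n$-manifolds into $(2n-1)$-manifolds. Saeki, Sz\H{u}cs
and Takase \cite{sst} found complete geometric invariants $(c,i)$ for
immersions with trivial normal bundle. Juh\'asz \cite{juhasz} removed
the condition on the normal bundle, and Saeki and Takase \cite{s-t}
described the classes of embeddings in terms of spin structures and
$\mu$-invariants. In these three papers $M$ is oriented and $N=\R^5$.
Tanabe \cite{tanabe} has recently interpreted formulae of this kind as
relative Thom polynomials.

Nonorientable $3$-manifolds embed in $\R^5$ by Rohlin \cite{rohlin} and
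Wall \cite{wall-emb}. Ambient surgery on $3$-manifolds in simply
connected $5$-manifolds goes back to Kervaire \cite{kervaire}. It was
developed by Sunukjian \cite{sunukjian} and Hellsten \cite{hellsten} in
order to construct concordances of surfaces, where no regular homotopy
class is prescribed. Daher and Powell \cite{d-p} showed that a locally
flat embedding $M\to N$ is homotopic to a smooth one.

\smallskip
\noindent{\it The results of this paper are the following.}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\theenumi)}
\begin{enumerate}
\item
Let $H$ be a homotopy between two immersions $M\imm N$, and let $c(H)$
be the homology class of its singular curve. Then $H$ can be deformed
into a regular homotopy if and only if $c(H)$ and one further invariant
vanish (Theorem~\ref{thm:class}). For orientable $M$ this is a residue
class of the integer
$$i(H)=\tfrac12\bigl(3\sigma(W)+\cusp(F)
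-\langle p_1(N),[F\cup -H]\rangle\bigr),$$
where $F:W^4\to N$ is a singular cobordism between the two immersions.
For nonorientable $M$ it is the change in $\tau$, the parity of the
number of components of the double point set in $M$.
\item
For arbitrary $M$ and $N$, an immersion is regularly homotopic to an
embedding if and only if it is normally bordant to a transverse
preimage in a homotopy model of $N$ (Theorem~\ref{thm:emb}). No
Poincar\'e duality is required of the model, and no surgery obstruction
appears. If the immersion is surjective on $\pi_1$, the model can be
chosen canonically (Theorem~\ref{thm:onto}). If also $M$ is orientable,
the last obstruction is a count of cusps (Theorem~\ref{thm:cuspemb}).
\item
The double curve of $f$ determines a class $\kappa(f)$ in the relative
homology group $H_2(f;\Z_2)$. In Section~\ref{sect:sc} we prove:
\vspace{2mm}

\noindent{\bf Theorem~\ref{thm:sc}.}
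{\it Let $N$ be simply connected. A map $f:M\to N$ is homotopic to an
embedding if and only if $\kappa(f)=0$. If $M$ is nonorientable, an
immersion $f$ is regularly homotopic to an embedding if and only if
$\kappa(f)=0$ and $\tau(f)=0$.}\vspace{2mm}
\item
Section~\ref{sect:cor} contains two consequences which contrast with
the case of oriented manifolds in $\R^5$.
\vspace{2mm}

\noindent{\bf Corollary~\ref{cor:nonor}.}
{\it For nonorientable $M$ there is a bijection
$(c,\tau):\Imm[M,\R^5]\to H_1(M;\Z)\times\Z_2$, and the classes of
embeddings are those with $\tau=0$.}\vspace{2mm}

\noindent{\bf Corollary~\ref{cor:hm}.}
{\it Let $f$ embed a rational homology $3$-sphere in a closed simply
connected $N$. Then $f\sharp h$ is regularly homotopic to an embedding
if and only if $m$ divides $\Omega(h)$. Here $m=24$ if $f_*[M]$ is dual
to $w_2(N)$ modulo $2$, $m=6$ if $w_3(N)\neq0$, and $m=12$ otherwise.}
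\vspace{2mm}

We also show that Theorem~\ref{thm:sc} fails without simple
connectivity, even for maps inducing an isomorphism on $\pi_1$.
\end{enumerate}

For a general target the invariants in i) depend on the homotopy class
of $H$, and the criterion in ii) is a reduction to homotopy theory, not
an algorithm. We do not consider the second formula of \cite{sst},
which counts triple points.

All manifolds are smooth. By $M$ we denote a closed $3$-manifold, which
is connected except in Section~\ref{sect:emb}. By $N$ we denote a
compact connected $5$-manifold, possibly with boundary, and maps of
$3$- and $4$-manifolds go into its interior. Thus $\R^5$ is included as
$\Int D^5$. Since a homotopy has compact image,
Theorems~\ref{thm:class} and \ref{thm:emb} also deal with any noncompact
target, through its compact submanifolds. We write $\Imm[M,N]$ for the
set of regular homotopy classes and $\Emb[M,N]$ for the subset of those
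represented by embeddings. The normal bundle of $f$ is $\nu_f$. For a
vector bundle $\xi$, the symbols $D(\xi)$, $S(\xi)$ and $\Z^\xi$ stand
for its disk bundle, sphere bundle and orientation system. Finally,
$\eta$ and $\gamma$ are generators of $\pi_1^s\approx\Z_2$ and
$\pi_3^s\approx\Z_{24}$, the latter being the image of a generator of
$\pi_3(SO)$ under the $J$-homomorphism.

\section{The Smale-Hirsch theory and\\
two invariants of the double curve}\label{sect:rev}

A {\it formal immersion} of a manifold $P$ is a triple $(F,\xi,\Phi)$
consisting of a map $F:P\to N$, a plane bundle $\xi$ over $P$, and a
stable isomorphism $\Phi$ between $TP\oplus\xi$ and $F^*TN$. An
immersion of a $3$-manifold gives such a triple. Since $O/O(5)$ is
$4$-connected, stabilisation loses nothing in our dimensions, and the
Smale-Hirsch theorem takes the following form.

\begin{theorem}[\cite{hirsch,smale}]\label{thm:sh}
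Every formal immersion of a closed $3$-manifold is homotopic to one
given by an immersion. A homotopy of formal immersions between two
immersions can be deformed, with its ends fixed, into a regular
homotopy. A bordism of formal immersions between two immersions can be
realised by an immersion into $N\times I$.\qed
\end{theorem}

The Smale invariant is an isomorphism
$$\Omega:\Imm[S^3,\R^5]\to\pi_3(V_{5,3})\approx\pi_3(SO)\approx\Z.$$
The connected sum $f\sharp h$ of $f:M\imm N$ and $h:S^3\imm\R^5$ is
formed in a chart of $N$. Its formal immersion is obtained from that of
$f$ by changing $\Phi$ over a $3$-disk by $\Omega(h)$.

A generic immersion $f:M\imm N$ has no triple points. Its double point
set $\Delta(f)\subset M$ is a link which doubly covers its image. Let
$H_*(f;\Z_2)$ be the homology of the mapping cone
$C_*(N;\Z_2)\oplus C_{*-1}(M;\Z_2)$ of the chain map $f_\#$. There is an
exact sequence
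\begin{equation}\label{eq:les}
H_2(M;\Z_2)\xrightarrow{f_*}H_2(N;\Z_2)\xrightarrow{j}
H_2(f;\Z_2)\xrightarrow{\partial}H_1(M;\Z_2).
\end{equation}

\begin{definition}\label{dfn:tk}
Let $\tau(f)\in\Z_2$ be the number of components of $\Delta(f)$ modulo
$2$. Triangulate $f(\Delta(f))$, and let $\delta$ be the sum of both
lifts to $M$ of all the edges. Then $\partial\delta=0$ and
$f_\#\delta=0$ modulo $2$. Let $\kappa(f)\in H_2(f;\Z_2)$ be the class
of the cycle $(0,\delta)$.
\end{definition}

Both vanish for embeddings. They are double point invariants of a
classical type; compare \cite{ekholm} for $\tau$, and
\cite{haefliger,h-q} for $\kappa$.

\begin{lemma}\label{lem:tk}
\begin{itemize}
\item[(a)] The number $\tau$ is invariant under immersed cobordism in
$N\times I$, hence under regular homotopy, and
$\tau(f\sharp h)\equiv\tau(f)+\Omega(h)$.
\item[(b)] The vanishing of $\kappa(f)$ depends only on the homotopy
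class of $f$.
\item[(c)] The class $\partial\kappa(f)$ is dual to
$f^*x+w_2(\nu_f)$, where $x$ is dual to $f_*[M]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Lift $f$ to a generic immersion $(f,u):M\imm N\times\R$. Its double
points are the zeros of $u(p)-u(q)$, where $p\neq q$ and $f(p)=f(q)$.
There is an odd number of them on a circle of $f(\Delta(f))$ exactly
when the preimage of that circle is connected. So their total number is
$\tau(f)$ modulo $2$. An immersed cobordism lifts to a generic
immersion into $N\times I\times\R$, whose double curves pair off these
points. This proves invariance. Clearly $\tau$ is additive under
$\sharp$. Finally, the parity of the number of double points gives the
isomorphism $\Imm[S^3,\R^6]\approx\pi_3(V_{6,3})\approx\Z_2$
\cite{smale}, and $\pi_3(V_{5,3})\approx\pi_3(SO(6))\to\pi_3(V_{6,3})$
is onto because $\pi_2(SO(3))=0$. Hence $\tau(h)\equiv\Omega(h)$.

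(b) Join $f_0$ and $f_1$ by a generic map $M\times I\to N\times I$, and
let $H$ be its first component. The closure of the set of ordered pairs
of distinct points with the same image is a compact surface.
Interchanging the points is an involution of this surface, whose fixed
set is the curve of Whitney umbrellas. Triangulate the quotient, take
both lifts of every triangle, and project to the first point of the
pair. This gives a mod $2$ chain in $M\times I$ which is annihilated by
$H_\#$ and has boundary $\delta_0+\delta_1$. So $\kappa(f_0)$ and
$\kappa(f_1)$ correspond under the isomorphisms
$H_2(f_k;\Z_2)\approx H_2(H;\Z_2)$.

(c) This is Whitney's formula for the homology class of $\Delta(f)$;
see \cite{herbert}.
\end{proof}

\section{Geometric formulae for $\Imm[M,N]$}\label{sect:class}

We begin with the count of cusps. Let $T$ and $V$ be vector bundles of
ranks $4$ and $5$ over a compact oriented $4$-manifold $W$. In the
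bundle of $2$-jets $\Hom(T,V)\oplus\Hom(S^2T,V)$, let $\Sigma^{1,1}$ be
the set of pairs $(A,Q)$ such that $\Ker A$ is a line $l$ and $Q(l,l)$
lies in the image of $A$. It has codimension $4$, with normal space
$$\Hom(l,\Coker A)\oplus\Hom(l^{\otimes2},\Coker A).$$
Either orientation of the plane $\Coker A$ orients both summands, and
the two choices give the same orientation of the sum. So $\Sigma^{1,1}$
is canonically cooriented. Its closure adds only jets with
$\dim\Ker A\geq2$, and these have codimension $6$. Therefore a section
$\theta$ which misses the closure over $\partial W$ has an intersection
number $\cusp(\theta)$, invariant under homotopy through such sections.

For example, let $T=T'\oplus\R$ and $V=T'\oplus\xi$, and let
$\bv=(v,v')$ be a section of the canonically oriented bundle
$\xi\oplus\xi$. The jet
$$\theta_\bv:(u,t)\longmapsto(u,\,tv+t^2v')$$
meets $\Sigma^{1,1}$ exactly at the zeros of $\bv$, with the same signs.

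For closed $W$ the number $\cusp(\theta)$ comes from a class in
$H^4(BO(4)\times BO(5);\Z)$. Hence it equals
$\langle a\,p_1(T)+b\,p_1(V),[W]\rangle$ for universal rational numbers
$a$ and $b$. In the example this must be the Euler number of
$\xi\oplus\xi$, which is $\langle p_1(\xi),[W]\rangle$, whatever $T'$
and $\xi$ are. Thus $b=-a=1$, that is,
\begin{equation}\label{eq:closed}
\cusp(\theta)=\langle p_1(V)-p_1(T),[W]\rangle .
\end{equation}
This is the known Thom polynomial of the cusp. For a generic map into
$\R^5$ it reads $\cusp+3\sigma(W)=0$ \cite[Lemma~3]{szucs}, so our signs
agree with those of \cite{sst}.

\begin{definition}\label{dfn:cob}
For $k=0,1$ let $f_k:M_k\imm N$ be an immersion of a closed oriented
$3$-manifold, possibly empty or disconnected, with normal bundle
$\nu_k$. A {\it boundary field} is a nowhere zero section
$\bv_k=(v_k,v'_k)$ of $\nu_k\oplus\nu_k$; one exists since this bundle
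has rank $4$. A {\it singular cobordism} from $f_0$ to $f_1$ is a map
$F:W\to N$ of a compact oriented $4$-manifold with
$\partial W=M_1\sqcup-M_0$, generic in the interior, whose $2$-jet
along $M_k$ is that of
$$(p,t)\longmapsto\exp_{f_k(p)}\bigl(tv_k(p)+t^2v'_k(p)\bigr).$$
Here the collar coordinate $t$ increases inwards at $M_0$ and outwards
at $M_1$. We write $\cusp(F)$ for the algebraic number of cusps of $F$.
\end{definition}

Any map $W\to N$ extending $f_0$ and $f_1$ is homotopic, relative to
the boundary, to a singular cobordism with prescribed boundary fields.

Suppose that a plane bundle $\xi$ over $W$ extends $\nu_0$ and $\nu_1$.
Let $e(\xi\oplus\xi;\bv)$ be the Euler number relative to the boundary
fields. The differentials of the $f_k$ stably trivialise
$F^*TN-TW-\xi$ over $\partial W$; let $p(F,\xi)$ be the resulting
relative Pontryagin number. If the trivialisation extends over the
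complement of finitely many points, then $p(F,\xi)$ is $\pm2$ times the
sum of the obstructions in $\pi_3(SO)\approx\Z$ \cite{m-k}.

\begin{lemma}\label{lem:cusp}
\begin{itemize}
\item[(a)] If $F:W\to N$ and $F':W'\to N$ are singular cobordisms from
$f_0$ to $f_1$ with the same boundary fields, then
$$\bigl(3\sigma(W)+\cusp(F)\bigr)-\bigl(3\sigma(W')+\cusp(F')\bigr)
=\langle p_1(N),[F\cup-F']\rangle.$$
\item[(b)] For $\xi$ as above,
$\cusp(F)=e(\xi\oplus\xi;\bv)+p(F,\xi)$.
\end{itemize}
\end{lemma}

\begin{proof}
Over $\partial W$ the jet of $F$ can be deformed linearly to
$\theta_\bv$, with $T'=T\partial W$, without meeting the closure of
$\Sigma^{1,1}$.

(a) Over $W\cup-W'$, glue $TW$ to $TW'$ by the identity of
$T\partial W\oplus\R$. The result is stably isomorphic to the tangent
bundle, and the two jets fit together. Now apply \eqref{eq:closed}, the
signature theorem and Novikov additivity.

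(b) Since $\partial W$ is parallelisable, $T\partial W$ extends to a
bundle $T'$ over $W$. Extend $\bv$ generically. Over the double
$W\cup-W$, take $TW$, $F^*TN$ and the jet of $F$ on the first half, and
$T'\oplus\R$, $T'\oplus\xi$ and $\theta_\bv$ on the second half. This
defines $T$, $V$ and $\theta$ with
$\cusp(\theta)=\cusp(F)-e(\xi\oplus\xi;\bv)$. The double $\hat\xi$ of
$\xi$ has Pontryagin number zero. The stable bundle $V-T-\hat\xi$ is
$F^*TN-TW-\xi$, extended trivially over the second half by means of its
boundary trivialisation. So the right hand side of \eqref{eq:closed} is
$p(F,\xi)$.
\end{proof}

Now let $H:M\times I\to N$ be a homotopy between immersions $f_0$ and
$f_1$, with normal bundles $\nu_0$ and $\nu_1$.

\begin{definition}\label{dfn:c}
For generic $H$, the points $(p,t)$ at which $dH_t$ is not injective
form a closed curve. On a small sphere linking this curve, $dH_t$
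represents a generator of $\pi_2(V_{5,3})\approx\Z$. Half the Euler
class of the complementary plane identifies this coefficient system
with $\Z^{\nu_0}$. So the curve carries a homology class
$$c(H)\in H_1(M;\Z^{f_0^*TN})\approx
H^3(M\times I,M\times\partial I;\Z^{\nu_0}),$$
which is the primary obstruction to joining $df_0$ to $df_1$ by
monomorphisms $TM\to H_t^*TN$.
\end{definition}

For oriented $M$ in $\R^5$ this is, up to sign, the difference of the
Wu invariants of \cite{sst}. Transport along $H$ identifies
$TM\oplus\nu_0=f_0^*TN$ with $TM\oplus\nu_1=f_1^*TN$. We call an
isomorphism $\phi:\nu_0\to\nu_1$ {\it admissible} if $\id\oplus\phi$ is
homotopic to this identification over the $1$-skeleton of $M$.

If $c(H)=0$, an admissible $\phi$ exists. Indeed, $df_0$ and $df_1$ are
then joined by monomorphisms over the $2$-skeleton. Their complements
give an isomorphism $\nu_0\to\nu_1$ there, and it extends over $M$
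because $\pi_2(O(2))=0$.

\begin{definition}\label{dfn:i}
Let $M$ be oriented and $c(H)=0$. Let $\chi\in H^2(M;\Z^{\nu_0})$ be the
normal Euler class of $f_0$, and define $d\geq0$ by
$$d\,\Z=\{\langle\chi\smile y,[M]\rangle\mid y\in H^1(M;\Z^{\nu_0})\}.$$
Choose an admissible $\phi$. Choose any singular cobordism $F:W\to N$
from $f_0$ to $f_1$ such that $\bv_1$ and $\phi\bv_0$ are homotopic
through boundary fields. Put
$$i(H)=\frac12\Bigl(3\sigma(W)+\cusp(F)
-\langle p_1(N),[F\cup-H]\rangle\Bigr)\in\Z/2d\,\Z .$$
\end{definition}

\begin{theorem}\label{thm:class}
The invariant $i(H)$ is well defined. A homotopy $H$ between immersions
$f_0,f_1:M\imm N$ can be deformed, with its ends fixed, into a regular
homotopy if and only if $c(H)=0$ and
\begin{itemize}
\item[(a)] $i(H)=0$, when $M$ is orientable;
\item[(b)] $\tau(f_0)=\tau(f_1)$, when $M$ is nonorientable.
\end{itemize}
\end{theorem}

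\begin{proof}
The condition $c(H)=0$ is clearly necessary, so assume it. An
isomorphism $\phi:\nu_0\to\nu_1$ defines a plane bundle $\xi_\phi$ over
$M\times I$ extending $\nu_0$ and $\nu_1$, and every extension arises
in this way. By Theorem~\ref{thm:sh}, $H$ can be deformed into a regular
homotopy if and only if, for some $\phi$, the boundary trivialisation of
$H^*TN-T(M\times I)-\xi_\phi$ extends over $M\times I$. It extends over
the relative $2$-skeleton exactly when $\phi$ is admissible. It then
extends over the relative $3$-skeleton, since $\pi_2(SO)=0$. There
remains an obstruction
$$o(\phi)\in H^4(M\times I,M\times\partial I;\pi_3(SO))
\approx H^3(M;\Z).$$
The coefficients are untwisted, because conjugation acts trivially on
the homotopy groups of the stable orthogonal group. Replacing $f_1$ by
$f_1\sharp h$ changes $o(\phi)$ by $\pm\Omega(h)$.

(a) Here $o(\phi)=\pm p(H,\xi_\phi)/2\in\Z$. Let $F'$ be a singular
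cobordism on $M\times I$, homotopic to $H$ and with the same boundary
fields as $F$. The condition on these fields gives
$e(\xi_\phi\oplus\xi_\phi;\bv)=0$. By Lemma~\ref{lem:cusp},
$$3\sigma(W)+\cusp(F)-\langle p_1(N),[F\cup-H]\rangle
=\cusp(F')=p(H,\xi_\phi).$$
So the number in Definition~\ref{dfn:i} is the integer $\pm o(\phi)$.

It remains to vary $\phi$. Orientation preserving automorphisms of
$\nu_0$ are classified by elements $z\in H^1(M;\Z^{\nu_0})$. The map
$\pi_1(SO(2))\to\pi_1(SO)$ is reduction modulo $2$. Hence the
automorphisms which preserve admissibility are exactly those with
$z=2y$ for some $y$. Such an automorphism changes $p(H,\xi_\phi)$, up
to sign, by the Pontryagin number of its mapping torus. This is a plane
bundle over $M\times S^1$ with twisted Euler class
$\chi\times1\pm2y\times\iota$, where $\iota$ generates $H^1(S^1;\Z)$.
Its Pontryagin number is the square of that class, namely
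$\pm4\langle\chi\smile y,[M]\rangle$. Thus $o(\phi)$ runs through
exactly one coset of $2d\,\Z$. So $i(H)$ is well defined, and it
vanishes if and only if some $o(\phi)$ does.

(b) Necessity follows from Lemma~\ref{lem:tk}(a). Conversely, here
$H^3(M;\Z)\approx\Z_2$. If $o(\phi)\neq0$, then $f_0$ is regularly
homotopic to $f_1\sharp h$ with $\Omega(h)=1$, and so
$\tau(f_0)\neq\tau(f_1)$.
\end{proof}

\begin{remark}
Let $N=\R^5$, let $M$ be oriented, and let the normal bundles be
trivial. Take $\bv_k=(v_k,0)$. Any two boundary fields $(v,0)$ and
$(\tilde v,0)$ are homotopic, by way of $(0,\tilde v)$. So $F$ may be
the disjoint union of singular Seifert surfaces for $f_0$ and $f_1$.
Then $i(H)=i_a(f_1)-i_a(f_0)$ in the notation of \cite{sst}, and
Theorem~\ref{thm:class} becomes the classification proved there. For
nontrivial normal bundles, the matching of boundary fields takes the
place of Juh\'asz's rotation term \cite{juhasz}.
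\end{remark}

\section{Regular homotopy classes containing embeddings}
\label{sect:emb}

In this section $M$ need not be connected. An embedding splits $N$ into
a disk bundle and an exterior. The next definition keeps only a little
of this structure. All spaces have the homotopy type of CW complexes,
and unions are homotopy pushouts.

\begin{definition}\label{dfn:model}
A {\it model} of $N$ is a space $X=D(\xi)\cup_{S(\xi)}C$, where $\xi$
is a plane bundle over a space $B$, together with maps
$$s:(N,\partial N)\to(X,C),\qquad r:X\to N$$
and a homotopy $rs\simeq\id_N$. We require that $C$ be connected with
finitely presented fundamental group, and that $r$ induce isomorphisms
on $\pi_1$ and $\pi_2$.
\end{definition}

Let $G_n(B)$ be the bordism group of triples $(P,b,\Phi)$, where $P$ is
a closed $n$-manifold, $b:P\to B$ is a map, and $(rb,b^*\xi,\Phi)$ is a
formal immersion. A {\it lift} of an immersion $f:M\imm N$ is such a
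triple $(M,b,\Phi)$ whose formal immersion is homotopic to that of $f$.
When $s$ is transverse to $B$, the preimage $M_0=s^{-1}(B)$ is a closed
$3$-dimensional submanifold of $\Int N$. Its inclusion has an evident
lift, whose class we denote by $[s]\in G_3(B)$.

\begin{theorem}\label{thm:emb}
An immersion $f:M\imm N$ is regularly homotopic to an embedding if and
only if there are a model of $N$ and a lift $(M,b,\Phi)$ of $f$ such that
\begin{itemize}
\item[(1)] $b:M\to B$ is $1$-connected, that is, bijective on
components and surjective on their fundamental groups, and
\item[(2)] $[M,b,\Phi]=[s]$ in $G_3(B)$.
\end{itemize}
If so, one can take $B=M$ and $b=\id$.
\end{theorem}

The first step of the proof is Browder's extension of a normal
cobordism \cite{browder}. For related results in codimension two, see
Cappell and Shaneson \cite{c-s} on Poincar\'e embeddings and Le Dimet
\cite{ledimet} on links. We need a lemma on finger moves, which are
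also used for $2$-spheres in $5$-manifolds in \cite{kst}.

\begin{lemma}\label{lem:finger}
Let $U$ be a connected open subset of a connected $5$-manifold $Y$
without boundary, with $\pi_1(U)\to\pi_1(Y)$ onto. If an embedding of a
closed surface in $Y$ is homotopic to a map into $U$, then it is
isotopic to an embedding in $U$.
\end{lemma}

\begin{proof}
Take a generic homotopy from an embedding in $U$ to the given one. It
is an isotopy except at finitely many moments, at each of which two
sheets cross at one point. Let $S$ and $S'$ be the surfaces just before
and just after such a moment. Up to isotopy, $S'$ is obtained by
pushing a finger along an arc $\alpha$ with ends on $S$. In particular
$S'$ can be isotoped into any neighbourhood of $S\cup\alpha$.

By induction we may assume, after an ambient isotopy, that $S\subset U$.
Since $\pi_1(Y,U)$ is trivial, $\alpha$ can be moved into $U$ by a
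homotopy fixed near its ends. As $2+2<5$, we may take this to be an
isotopy which keeps the interior of $\alpha$ off $S$. It extends to an
ambient isotopy fixing $S$. Hence $S'$ can be isotoped into $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:emb}]
If $f$ is regularly homotopic to an embedding, take for $D(\xi)$ and
$C$ its tubular neighbourhood and its exterior, and put $r=s=\id$.

For the converse we embed $M$ in another $5$-manifold $N'$, and then
turn $N'$ into $N$ by surgeries which avoid $M$.

\smallskip
{\it Step 1. A cobordism from $N$ to $N'$.}
Arrange that $s$ is a bundle map on a tubular neighbourhood $D_0$ of
$M_0$ and sends the exterior $E_0$ into $C$. By (2) there is a bordism
$(W,\beta,\Psi)$ from the lift of $M_0$ to $(M,b,\Phi)$. Put
$$Z=(N\times I)\cup_{D_0\times1}D(\beta^*\xi).$$
This is a $6$-dimensional cobordism, trivial on the boundary, from
$N=N\times0$ to
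$$N'=E'\cup D(b^*\xi),\qquad\text{where }E'=E_0\cup S(\beta^*\xi).$$
The maps $s$ and $\beta$ define $\psi:Z\to X$, with $\psi(E')\subset C$.
The homotopy $rs\simeq\id$ and the isomorphism $\Psi$ combine to a
stable isomorphism between $TZ$ and $(r\psi)^*TN$. On $M\subset N'$ it
restricts to $\Phi$.

Since $C$ is connected and $\pi_1(C)$ is finitely presented, finitely
many surgeries on $0$- and $1$-spheres in $\Int E'$ make $E'$ connected
and $\pi_1(E')\to\pi_1(C)$ an isomorphism. They can be chosen so that
the map to $C$ and the stable isomorphism extend over their traces
\cite[Chapter~1]{wall}. Add the traces to $Z$ and keep the notation.

Now $\pi_1(N')$ and $\pi_1(X)$ are obtained from $\pi_1(E')$ and
$\pi_1(C)$ by killing the fibres of the circle bundles. These
correspond to each other by (1). So $\psi:N'\to X$ is an isomorphism on
$\pi_1$.

\smallskip
{\it Step 2. The kernel of $(r\psi)_*:\pi_2(N')\to\pi_2(N)$ lies in the
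image of $\pi_2(E')$.}
Attach cells to $C$ to obtain an aspherical space $\bar C$ with the
same fundamental group. The pair $(\bar C,E')$ is $2$-connected and
$(N',E')$ is $1$-connected. By homotopy excision
\cite[Theorem~4.23]{hatcher},
$$\pi_2(N',E')\longrightarrow\pi_2(D(b^*\xi)\cup\bar C,\bar C)$$
is an isomorphism. By (1), $B$ is obtained from $M$, up to homotopy, by
attaching cells of dimension at least $2$. So $D(\xi)\cup\bar C$ is
obtained from $D(b^*\xi)\cup\bar C$ by attaching cells of dimension at
least $4$, and
$$\pi_2(N',E')\longrightarrow\pi_2(D(\xi)\cup\bar C,\bar C)$$
is also an isomorphism. It factors through $\pi_2(X,C)$. Hence
$\pi_2(N',E')\to\pi_2(X,C)$ is injective. An element of $\pi_2(N')$
which dies in $N$ already dies in $X$, since $r$ is injective on
$\pi_2$. It therefore dies in $\pi_2(N',E')$, as claimed.

\smallskip
{\it Step 3. A handle decomposition.}
Using $rs\simeq\id$, deform $r\psi$ to a map $\rho:Z\to N$ which is the
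projection on $N\times0\cup\partial N\times I$. The stable isomorphism
between $TZ$ and $\rho^*TN$ is then the identity over $N\times0$. By
surgery below the middle dimension in $\Int Z$
\cite[Theorem~1.2]{wall}, we make $\rho$ an isomorphism on $\pi_1$ and
$\pi_2$, retaining the stable isomorphism. Then $(Z,N)$ is
$2$-connected.

The map $\rho:(N',\partial N')\to(N,\partial N)$ is an isomorphism on
$\pi_1$. It has degree one, with twisted coefficients if necessary. So
it is onto on the homology of universal covers
\cite[Lemma~2.2]{wall}, and thus on $\pi_2$. Hence $(Z,N')$ is
$2$-connected as well.

A cobordism of dimension $n$ which is $k$-connected relative to one
end, with $k\leq n-4$, can be built on that end without handles of
index at most $k$ \cite[Theorem~3]{wall-geo}. Apply this to $(Z,N)$ and
turn the decomposition upside down. Then $Z$ is built on $N'$ with
handles of index at most $3$. Cancel the $0$-handles and trade the
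$1$-handles for $3$-handles, as in the proof of the $s$-cobordism
theorem. Only handles of index $2$ and $3$ remain.

\smallskip
{\it Step 4. Moving the handles off $M$.}
Since $\pi_2(Z,N')=0$, the core of each $2$-handle is homotopic,
relative to its boundary, to a disk in $N'$. By general position these
disks are embedded and disjoint, so an ambient isotopy takes them into
$\Int E'$. We may thus assume that the $2$-handles are attached in
$\Int E'$, and that each core together with a disk in $E'$ forms a
sphere $y_k$ which is null-homotopic in $Z$.

Let $Z_2$ be the union of $N'\times I$ and the $2$-handles, and let
$Z_2^E$ be the union of $E'\times I$ and the $2$-handles. Let $N''$ and
$E''$ be their upper ends, so that $N''=E''\cup D(b^*\xi)$. The dual
handles have index $4$, so the inclusions $N''\subset Z_2$ and
$E''\subset Z_2^E$ are isomorphisms on $\pi_1$ and $\pi_2$. Also $Z_2$
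is homotopy equivalent to the wedge of $N'$ and the spheres $y_k$.

The attaching sphere of a $3$-handle therefore has the form
$$u+\sum\lambda_ky_k,\qquad u\in\pi_2(N'),\quad
\lambda_k\in\Z[\pi_1(N')].$$
It dies in $Z$, and so do the $y_k$. Hence $u$ dies in $Z$, and so in
$N$. By Step~2, $u$ comes from $\pi_2(E')$. Each $\lambda_ky_k$ comes
from $\pi_2(Z_2^E)$, because $\pi_1(E')\to\pi_1(N')$ is onto. Thus all
the attaching spheres are homotopic into $E''$. By
Lemma~\ref{lem:finger} their union can be isotoped into $\Int E''$.

\smallskip
{\it Step 5. Conclusion.}
All handles are now attached away from $D(b^*\xi)$. So $Z$ contains a
product $D(b^*\xi)\times I$, running from $D(b^*\xi)\subset N'$ to a
tubular neighbourhood of an embedding $g:M\hookrightarrow N$. Restrict
$\rho$, and the stable isomorphism between $TZ$ and $\rho^*TN$, to
$M\times I$. This gives a homotopy from $(rb,b^*\xi,\Phi)$ to the formal
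immersion of $g$. By Theorem~\ref{thm:sh}, $f$ is regularly homotopic
to $g$.
\end{proof}

\section{Immersions which are surjective on fundamental groups}
\label{sect:onto}

Suppose that $f_*:\pi_1(M)\to\pi_1(N)$ is onto. We describe a space $X$
over $N$ which depends only on the homotopy class of $f$, and certain
lifts of $f$, which we call {\it polarisations}. There are two cases.

\smallskip
{\it Case I: $w_1(\nu_f)$ vanishes on $\Ker f_*$.}
Then $\Z^{\nu_f}$ is the pullback of a local system $\Z^\omega$ on $N$;
fix an identification. Let $x\in H^2(N,\partial N;\Z^\omega)$ be dual
to $f_*[M]$. Plane bundles with orientation system $\Z^\omega$ and a
unit section over a subcomplex are classified by their relative Euler
classes. Let $L$ be the plane bundle over $N$, with unit section over
$\partial N$, which corresponds to $x$. Put
$$B=N,\qquad\xi=L,\qquad C=S(L),\qquad X=D(L).$$
Any section $s$ extending the given one makes $X$ a model, and $[s]$
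does not depend on $s$. A polarisation is an isomorphism
$\nu_f\to f^*L$ respecting the orientation systems. It gives a lift
with $b=f$, which is $1$-connected.

\smallskip
{\it Case II: $w_1(\nu_f)$ does not vanish on $\Ker f_*$.}
Put $K=K(\Z_2,2)$. Let $x:(N,\partial N)\to(K,*)$ represent the mod $2$
dual of $f_*[M]$, and let $U:MO(2)\to K$ represent the Thom class. Let
$X$ be the homotopy pullback of $x$ and $U$. It is fibred over $MO(2)$,
which is the union of the universal disk bundle and a cone.
Accordingly $X\simeq D(\xi)\cup C$. Here $B$ is the homotopy pullback
of $x$ and $w_2:BO(2)\to K$, the bundle $\xi$ comes from $BO(2)$, and
$C$ is the homotopy fibre of $x$.

The space $C$ is connected, and $\pi_1(C)$ is an extension of
$\pi_1(N)$ by a group of order at most $2$. The fibre of the projection
$r:X\to N$ is the homotopy fibre of $U$, which is $2$-connected. So any
section $s$ of $r$ which is constant over $\partial N$ makes $X$ a
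model; by a section we always mean one of these.

A polarisation is a homotopy between the maps $xf$ and $w_2(\nu_f)$
from $M$ to $K$. It gives a lift $b:M\to B$. Since $w_2$ is onto on
$\pi_2$, we have $\pi_1(B)\approx\pi_1(N)\times\Z_2$, and
$b_*=(f_*,w_1(\nu_f))$ is onto by our assumptions.

\smallskip
In both cases we write $[f]\in G_3(B)$ for the class of a polarised
immersion.

\begin{theorem}\label{thm:onto}
An immersion $f:M\imm N$ which is surjective on $\pi_1$ is regularly
homotopic to an embedding if and only if $[f]=[s]$ for some
polarisation of $f$ and some section $s$.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:emb}. Polarisations can be
carried along regular homotopies, so for necessity we may assume that
$f$ is an embedding, with exterior $E$.

In Case I, the Thom class of $\nu_f$ in $H^2(N,E;\Z^\omega)$ maps to
$x$. So $L$ has a unit section over $E$, extending the given one, whose
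relative Euler class is this Thom class. Over $(D(\nu_f),S(\nu_f))$ the
bundle $L$ with this section is isomorphic to the pullback of $\nu_f$
with its tautological section, since the relative Euler classes agree.
Thus $f(M)$ is the transverse zero set of a section $s$ of $L$.

In Case II, the Pontryagin-Thom map $(N,\partial N)\to(MO(2),*)$ of $f$
pulls $U$ back to $x$. It therefore lifts to a section $s$ with
$s^{-1}(B)=f(M)$.

In both cases $s$ induces a polarisation with $[f]=[s]$.
\end{proof}

If $M$ is oriented, we are in Case I with $\Z^\omega=\Z^{TN}$, and the
zero set $M_0$ of a generic section $s$ is oriented. Let $f$ be
polarised and let $F:W\to N$ be a singular cobordism from the inclusion
of $M_0$ to $f$. Then $F^*L$ extends the two normal bundles. We call $F$
{\it spin} if the boundary trivialisation of $F^*TN-TW-F^*L$ extends
over the $2$-skeleton of $W$. Framed manifolds mapped to a point give a
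homomorphism $\pi_3^s\to G_3(B)$. Let $m$ be the order of its image, a
divisor of $24$.

\begin{theorem}\label{thm:cuspemb}
Let $M$ be oriented and let $f:M\imm N$ be surjective on $\pi_1$. Then
$f$ is regularly homotopic to an embedding if and only if, for some
polarisation, there is a spin singular cobordism $F$ from $M_0$ to $f$
and
$$\frac12\Bigl(\cusp(F)-e(F^*L\oplus F^*L;\bv)\Bigr)\equiv0\pmod m.$$
For a given polarisation, the residue class of the left hand side does
not depend on the spin singular cobordism.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cusp}(b) the left hand side is $n=p(F,F^*L)/2$. If
$F$ is spin, the trivialisation extends over the complement of finitely
many balls, and the obstructions on their boundaries add up to $\pm n$.
This complement is a bordism which shows that
$[f]-[s]=\pm n\gamma$ in $G_3(B)$. Conversely, if $[f]=[s]$, then a
bordism between them can be deformed into a spin singular cobordism.
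Now apply Theorem~\ref{thm:onto}.
\end{proof}

\section{Simply connected targets}\label{sect:sc}

In this section $N$ is simply connected. Then Case I occurs when $M$ is
orientable and Case II when it is not. We put
$$w=w_2(N)+x\in H^2(N;\Z_2).$$

Every map $f:M\to N$ is homotopic to an immersion. Indeed, the
reduction map $H^2(M;\Z^{TM})\approx H_1(M;\Z)\to H_1(M;\Z_2)$ is onto.
So some plane bundle has the same $w_1$ and $w_2$ as $f^*TN-TM$, and
these classes determine a stable bundle over a $3$-complex. By
Lemma~\ref{lem:tk}(b), the condition $\kappa(f)=0$ thus makes sense for
every map.

\begin{theorem}\label{thm:sc}
Let $N$ be simply connected.
\begin{itemize}
\item[(a)] A map $f:M\to N$ is homotopic to an embedding if and only if
$\kappa(f)=0$.
\item[(b)] If $M$ is nonorientable, an immersion $f:M\imm N$ is
regularly homotopic to an embedding if and only if $\kappa(f)=0$ and
$\tau(f)=0$.
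\end{itemize}
\end{theorem}

First note that a section $s$ exists in Case II. By Thom \cite{thom},
$\pi_3(MO(2))=0$ and $\pi_4(MO(2))\approx\Z$. So the only obstruction
lies in $H^5(N,\partial N;\Z)\approx\Z$. It is pulled back from the
finite group $H^5(K;\Z)$, and hence vanishes.

Let $R_q$ be the bordism group defined like $G_q(B)$, with $B$ replaced
by the fibre of $B\to N$. In Case I, $R_q=\pi_q^s$. In Case II the fibre
is the homotopy fibre of $w_2:BO(2)\to K$. This classifies lifts of the
structure group through the double covering
$O(2)\to O(2)/\{\pm1\}\approx O(2)$. So the fibre is again $BO(2)$,
with universal bundle $\lambda$, and $\xi$ is the bundle with
$S(\xi)=S(\lambda)/\{\pm1\}$. Thus $R_q$ is the bordism group of closed
$q$-manifolds $P$ with a plane bundle $\lambda$ and a stable
trivialisation of $TP\oplus\xi$. In particular $R_0\approx\Z_2$.

We shall use the nonorientable $S^2$-bundle over $S^1$ in its embedding
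$$\Lambda=\{e^{it}v\mid t\in\R,\ v\in S^2\subset\R^3\}
\subset S^5\subset\C^3.$$
Removing a point of $S^5$, we regard $\Lambda$ as a submanifold of $\R^5$.

\begin{lemma}\label{lem:R}
In both cases $R_1\approx\Z_2$ is generated by $\eta$, and
$\eta^2\neq0$ in $R_2$. In Case II, $R_3\approx\Z_2\oplus\Z_2$ is
generated by $\gamma$ and by $\Lambda$, with any choice of $\lambda$.
\end{lemma}

\begin{proof}
Only Case II needs proof. Over a circle $\xi$ is orientable, so
$\lambda$ is trivial; hence $\pi_1^s\to R_1$ is onto. The lift
$\lambda$ is a $\mathrm{Pin}^+$ structure on the stable normal bundle,
so there are homomorphisms $R_q\to\Omega_q^{\mathrm{Pin}^-}$. Both
$\eta$ and $\eta^2$ are nonzero in $\mathrm{Pin}^-$ bordism \cite{k-t}.

The group $R_3$ is $\pi_5^s$ of the Thom space $BO(2)^\xi$. We have
$S(\lambda)\simeq BO(1)$, and over this space $\xi$ is the sum of the
universal and the trivial line bundle. The Gysin sequence of $\lambda$
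therefore gives an exact sequence
$$\pi_4^s(\R P^\infty)\longrightarrow R_3\longrightarrow
\pi_5^s(BO(2)^{\xi\oplus\lambda}).$$
The first group is $\Z_2$ \cite{liulevicius}. The bundle
$\xi\oplus\lambda$ is orientable, of rank $4$, and its second
Stiefel-Whitney class is nonzero on $\pi_2(BO(2))$. So $\eta$ vanishes
on the bottom cell of its Thom space, and the last group injects into
$H_1(BO(2);\Z)\approx\Z_2$. Hence $R_3$ has order at most $4$.

By Theorem~\ref{thm:sh} and Lemma~\ref{lem:tk}(a), $\tau$ defines a
homomorphism $R_3\to\Z_2$. Another is
$\mu=\langle w_1(\lambda)w_2(\lambda),[P]\rangle$. The element $\gamma$
is represented by a sphere with odd Smale invariant, so
$(\tau,\mu)(\gamma)=(1,0)$. The normal plane of $\Lambda$ in $S^5$ at
$v\in S^2$ is $iv^\perp$. So the normal bundle has Euler number $\pm2$
on $S^2$, a lift $\lambda$ exists, and every lift has Euler number
$\pm1$ on $S^2$. As this sphere is dual to $w_1(\Lambda)=w_1(\lambda)$,
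we get $(\tau,\mu)(\Lambda)=(0,1)$. Thus $(\tau,\mu)$ is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:local}
Let $f:M\imm N$ be polarised, and suppose that $[f]-[s]$ lies in the
image of $R_3$. Then $f\sharp h$ is regularly homotopic to an embedding
for some $h:S^3\imm\R^5$. In Case II one can take $\Omega(h)\in\{0,1\}$.
\end{lemma}

\begin{proof}
We have $[f\sharp h]=[f]\pm\Omega(h)\gamma$. In Case II the
Pontryagin-Thom map $S^5\to MO(2)$ of $\Lambda$ lifts to the homotopy
fibre of $U$, because $\pi_5(K)=0$. Inserting this lift into $s$ over a
ball which misses $M_0$ gives a section with class $[s]+[\Lambda]$. The
result follows from Lemma~\ref{lem:R} and Theorem~\ref{thm:onto}.
\end{proof}

Filtering by the skeleta of $N$ gives the Atiyah-Hirzebruch spectral
sequence
$$E^2_{p,q}=H_p(N;R_q)\Longrightarrow G_{p+q}(B).$$
Let $G'$ be the kernel of the edge homomorphism
$G_3(B)\to H_3(N;R_0)$, which takes a manifold to the image of its
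fundamental class. An element of $G'$ is represented by a manifold
mapped into the $2$-skeleton of $N$. The preimages of the centres of
the $2$-cells are elements of $R_1\approx\Z_2$, and they form a cycle.
We call its class $a\in H_2(N;\Z_2)$ a {\it leading term} of the
element; it represents the image of that element in $E^\infty_{2,1}$.
Leading terms are additive. Since $H_1(N;R_2)=0$, an element with
leading term $0$ lies in the image of $R_3$.

\begin{lemma}\label{lem:hopf}
Let $a\in H_2(N;\Z_2)$, and let $f:M\imm N$ be a generic immersion with
$f_*[M]$ dual to $x$.
\begin{itemize}
\item[(a)] If $a$ is a leading term, then $w(a)=0$.
\item[(b)] If $w(a)=0$, there is a polarised immersion $g:S^3\imm N$
such that $[g]\in G'$ has leading term $a$ and
$\kappa(f\sharp g)=\kappa(f)+j(a)$.
\end{itemize}
\end{lemma}

Here $f\sharp g$ is formed along a thin tube which creates no double
points. The groups $H_2(f;\Z_2)$ and $H_2(f\sharp g;\Z_2)$ are both
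identified with the corresponding group for the punctured manifold.

\begin{proof}
By the Hurewicz theorem and general position, $a$ is represented by an
embedded sphere $S^2\subset\Int N$.

(a) This sphere lifts to $B$; in Case II one chooses a plane bundle
over it with $w_2=x(a)$. Up to suspension, the Thom spectrum of
$\xi-TN$ over the sphere is $S^0\cup e^2$, with attaching map
$w(a)\eta$. By naturality, $d^2(a\otimes\eta)=w(a)\eta^2\in R_2$. A
leading term is a cycle for $d^2$, and $\eta^2\neq0$.

(b) Choose $k\in\{1,2\}$ with $k\equiv\langle w_2(N),a\rangle$. An open
tubular neighbourhood of $S^2$ is the total space of
$\mathcal O(-k)\oplus\R$ over $\C P^1$. We may assume that $f(M)$ meets
it in $n$ fibres, which contain no double points of $f$ and do not lie
over $[0:1]$. Then $n\equiv x(a)$, so $n+k$ is even. For
$z=(z_1,z_2)\in S^3\subset\C^2$ put
$$g(z)=\Bigl(\bigl(1+\tfrac12\operatorname{Re}z_1\bigr)z^{\otimes k},\
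\operatorname{Im}z_1\Bigr).$$
This is an immersion covering the Hopf map. Since $S^3$ is
$2$-connected, it has a polarisation. The preimage of a point under the
Hopf map is an unknotted circle with framing $\pm1$. With framing $0$
it would bound, so it represents $\eta\in R_1$. Thus $[g]$ lies in $G'$
and has leading term $a$.

If $k=1$, then $g$ is an embedding. If $k=2$, its double point set is
the Hopf circle $z_1=0$, along which the two sheets are transverse.
Also $g$ meets each of the $n$ fibres transversely in the image of one
Hopf circle. So $\Delta(f\sharp g)$ consists of $\Delta(f)$, of $n+k-1$
Hopf circles in $S^3$, and of one circle in each of the $n$ open
$3$-disks of $M$ which map to fibres.

Each Hopf circle bounds a disk which projects to $\C P^1$ with degree
one. Each of the other new circles bounds a chain which projects to a
point. Let $\zeta$ be the sum of these chains. In the mapping cone,
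$(0,\partial\zeta)$ is homologous to $((f\sharp g)_\#\zeta,0)$. The
cycle $(f\sharp g)_\#\zeta$ lies in the tubular neighbourhood and has
odd degree $n+k-1$ over $\C P^1$. So it represents $a$.
\end{proof}

\begin{lemma}\label{lem:twist}
Let $f$ be polarised and let $a\in f_*H_2(M;\Z_2)$. There is a
polarised immersion $f'$, homotopic to $f$, such that $[f']-[f]$ lies in
$G'$ and has leading term $a$. In Case II one can take for $f'$ the
immersion $f$ with another polarisation.
\end{lemma}

\begin{proof}
Write $a=f_*[S]$ for a closed surface $S\subset M$, with tubular
neighbourhood $A$. The Pontryagin-Thom construction gives a map
$M\to\R P^3$ which is constant outside $A$ and takes each normal
interval to the essential loop. In Case I, use it to change $\Phi$, by
way of $\R P^3=SO(3)$, and apply Theorem~\ref{thm:sh}. In Case II, use
it to change the polarisation, by way of
$\R P^3\subset K(\Z_2,1)$.

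The old and the new triples agree outside $A$. So their difference is
bordant to the double of $A$, carrying one structure on each half. This
double is a circle bundle over $S$, and its map to $N$ factors through
$f|_S$ up to homotopy. Each fibre carries a bounding structure changed
by one twist. In Case II the twist is the same as a full rotation of
the trivialisation of $\xi$. In both cases, therefore, the fibre
represents $\eta$. After moving $f|_S$ into the $2$-skeleton we read off
the leading term $f_*[S]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
The conditions are necessary by Lemma~\ref{lem:tk}. Let $f$ be an
immersion with $\kappa(f)=0$. By Lemma~\ref{lem:tk}(c) we have
$w_2(\nu_f)=f^*x$ modulo $2$. In Case II this says that $f$ has a
polarisation. In Case I it says that $\nu_f$ and $f^*L$ are stably
isomorphic as oriented bundles. So, by Theorem~\ref{thm:sh}, we can
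replace $f$ by a homotopic immersion which has a polarisation.

Both $f_*[M]$ and $[M_0]$ are dual to $x$, so $[f]-[s]\in G'$. Let $a$
be a leading term. By Lemma~\ref{lem:hopf}(a) we have $w(a)=0$; let $g$
be as in Lemma~\ref{lem:hopf}(b). The polarisations extend over the
trace of the connected sum, so
$$[f\sharp g]-[s]=([f]-[s])+[g],$$
and this has leading term $a+a=0$. By Lemma~\ref{lem:local},
$f\sharp g$ is homotopic to an embedding. Therefore
$$0=\kappa(f\sharp g)=\kappa(f)+j(a)=j(a),$$
and $a\in f_*H_2(M;\Z_2)$ by \eqref{eq:les}.

Now take $f'$ from Lemma~\ref{lem:twist}. Then $[f']-[s]$ has leading
term $0$. By Lemma~\ref{lem:local}, some $f'\sharp h$ is regularly
homotopic to an embedding. Since $f'\sharp h$ is homotopic to $f$, this
proves (a).

In Case II the immersion $f'$ is the original $f$, and
$\Omega(h)\in\{0,1\}$. If $\tau(f)=0$, then
$\Omega(h)\equiv\tau(f\sharp h)=0$. So $f\sharp h$ is regularly
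homotopic to $f$, which proves (b).
\end{proof}

For orientable $M$, the regular homotopy classes of embeddings are
given by Theorem~\ref{thm:cuspemb}. We now compute the modulus which
occurs there.

\begin{proposition}\label{prop:m}
Let $N$ be closed and simply connected, and let $M$ be oriented. Then
$$m=\begin{cases}
24&\text{if }w=0,\\
12&\text{if }w\neq0\text{ and }w_3(N)=0,\\
6&\text{if }w_3(N)\neq0.
\end{cases}$$
\end{proposition}

\begin{proof}
Split $H_2(N;\Z)$ into cyclic groups of infinite or prime power order.
If $w\neq0$, choose among the summands on which $w$ is nonzero one of
least order $k\leq\infty$. Adding its generator to the generators of
the other such summands, we arrange that $w$ vanishes on all summands
but this one. Since $x$ is integral, $w_3(N)=Sq^1w$, and this is
nonzero exactly when $w\neq0$ and $k=2$.

The group $H_3(N;\Z)$ is free and $H_4(N;\Z)=0$. So $N$ is homotopy
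equivalent to a complex whose $4$-skeleton is a wedge of $3$-spheres
and of Moore spaces, one for each summand. The group $G_3(B)$ is
$\pi_3$ of the Thom spectrum of $L-TN$, with its bottom cell placed in
dimension $0$. This stable bundle is trivial over each wedge summand on
which $w$ vanishes, so those summands split off the Thom spectrum of
the $4$-skeleton. If $w=0$, only $S^0$ is left, and $m=24$.

Otherwise put $Y=S^0\cup_\eta e^2$. Since $\eta^3=12\gamma$, we have
$\pi_3(Y)\approx\Z_{12}$, generated by $\gamma$. The group $\pi_2(Y)$ is
infinite cyclic, generated by a class $\beta$ of degree $2$ on the top
cell. If $k=\infty$, the spectrum left is $Y$, and $m=12$. If $k$ is
finite, it is $Y$ with a $3$-cell attached by $(k/2)\beta$, which
imposes the single relation $(k/2)\beta\eta=0$ on $\pi_3(Y)$. The
element $\beta\eta$ is the image of the Toda bracket
$\langle\eta,2,\eta\rangle=\{\pm6\gamma\}$ \cite[Chapter~V]{toda}. So
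$m=6$ if $k=2$, and $m=12$ if $4$ divides $k$.
\end{proof}

\section{Nonorientable manifolds in $\R^5$, and other consequences}
\label{sect:cor}

Let $M$ be nonorientable. Since $w_2(M)=w_1(M)^2$, there is an
immersion $f_0:M\imm\R^5$ with normal bundle $\det TM\oplus\R$. For any
immersion $f$ put $c(f)=c(H)\in H_1(M;\Z)$, where $H$ is a homotopy
from $f_0$ to $f$. We regard normal Euler classes as elements of
$H^2(M;\Z^{TM})\approx H_1(M;\Z)$.

\begin{corollary}\label{cor:nonor}
For a closed connected nonorientable $3$-manifold $M$, the map
$$(c,\tau):\Imm[M,\R^5]\longrightarrow H_1(M;\Z)\times\Z_2$$
is a bijection, and it takes $\Emb[M,\R^5]$ onto
$H_1(M;\Z)\times\{0\}$. The normal Euler classes of embeddings
$M\hookrightarrow\R^5$ are exactly the elements of $2H_1(M;\Z)$.
\end{corollary}

\begin{proof}
The map is injective by Theorem~\ref{thm:class}. If we change $df_0$ on
the $2$-cells of $M$ by a cocycle with values in $\pi_2(V_{5,3})$, the
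result still extends over $M$. So every value of $c$ occurs. Connected
sum with a sphere of odd Smale invariant changes $\tau$ and preserves
$c$. Hence the map is onto.

For any $f$ we have $x=0$ and $w_2(\nu_f)=w_2(M)+w_1(M)^2=0$, and
$\partial$ in \eqref{eq:les} is injective. So $\kappa(f)=0$ by
Lemma~\ref{lem:tk}(c), and Theorem~\ref{thm:sc}(b) applies. Finally,
the normal Euler class of $f$ is $\pm2c(f)$ by Definition~\ref{dfn:c}.
\end{proof}

The group $H_1(M;\Z)$ is infinite, so every such $M$ embeds in $\R^5$
with infinitely many different normal Euler classes. By contrast, the
normal bundle of an embedded orientable $3$-manifold in $\R^5$ is always
trivial.

\begin{corollary}\label{cor:hm}
Let $f$ be an embedding of a rational homology $3$-sphere $M$ in a
closed simply connected $5$-manifold $N$. The immersions $f\sharp h$,
for distinct $h\in\Imm[S^3,\R^5]$, are pairwise not regularly
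homotopic. The class of $f\sharp h$ contains an embedding if and only
if $\Omega(h)$ is divisible by the number $m$ of
Proposition~\ref{prop:m}.
\end{corollary}

\begin{proof}
Since $H^1(M;\Z)=0$, we have $d=0$, and orientation preserving
isomorphisms of plane bundles over $M$ are unique up to homotopy. Also
$H^4(N;\Z)=0$. By Definition~\ref{dfn:i}, the integer $i(H)$ is
therefore the same for all homotopies $H$ with $c(H)=0$ between two
given immersions. For $f\sharp h$ and $f\sharp h'$, a homotopy
supported in a disk gives the value $\pm(\Omega(h')-\Omega(h))$. The
first assertion follows from Theorem~\ref{thm:class}.

Polarisations are also unique. So $[f]=[s]$ and
$[f\sharp h]-[s]=\pm\Omega(h)\gamma$, and Theorem~\ref{thm:onto} gives
the second assertion.
\end{proof}

For the standard sphere in $S^5$ this is the theorem of Hughes and
Melvin. The manifold $SU(3)/SO(3)$ has $w_3\neq0$. Thus a $3$-sphere
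immersed in one of its charts can be made an embedding, by a regular
homotopy in the whole manifold, exactly when its Smale invariant is a
multiple of $6$.

Finally we show that the hypothesis on $N$ in Theorem~\ref{thm:sc} is
needed. The obstruction is that of Kervaire and Milnor \cite{k-m}.

\begin{proposition}\label{prop:sharp}
Let $g:S^2\to\C P^2$ represent three times a generator of homology, and
put $f=\id\times g:S^1\times S^2\to S^1\times\C P^2$. Then $f$ is an
isomorphism on $\pi_1$ and $H_2(f;\Z_2)=0$, but $f$ is not homotopic to
an embedding.
\end{proposition}

\begin{proof}
The first two assertions are immediate. We are in Case I, with $L$
pulled back from $\mathcal O(3)$. We can take $M_0=S^1\times\Gamma$ for
a smooth cubic curve $\Gamma$. Suppose that $f$ is homotopic to an
embedding. By Theorem~\ref{thm:onto}, $M_0$ is then bordant in $G_3(B)$
to a triple $(S^1\times S^2,f,\Phi)$.

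The transverse preimage of $\{1\}\times\C P^2$ in this bordism is a
cobordism from $\Gamma$ to $S^2$, whose stable tangent bundle is pulled
back from $T\C P^2-\mathcal O(3)$. The holomorphic determinant of the
latter is trivial, which gives the cobordism a spin structure. By
adjunction, the induced spin structure on $\Gamma$ is that of its
holomorphic, hence translation invariant, framing. This spin torus does
not bound, whereas $S^2$ does. This is a contradiction.
\end{proof}

\end{document}
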